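\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Zn}{\mathbb{Z}/n}
\newcommand{\vect}{\mathbf{vect}_{\Bbbk}}

\begin{document}
\pagestyle{plain}
\title{Simple transitive 2-representations of bimodules over radical square zero Nakayama algebras: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of simple transitive birepresentations with finite apex for the bicategory $\sD_n$ of bimodules over a radical square zero Nakayama algebra on a cycle with $n$ vertices. The classification was stated by Jonsson and Stroi\'nski, but their count is false for $n\geq2$: each cell $\cJ_k$ is the apex of two such birepresentations, not of $2^n$. We prove the rest of their theorem as stated, and we show that their count is correct for a finitary subbicategory of $\sD_n$. The proof rests on one auxiliary algebra and one faithful functor.
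\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Jonsson and Stroi\'nski, \cite[Theorem~8]{JS}, and to correct one of its assertions. Let $\Lambda$ be the radical square zero algebra of an oriented cycle with $n$ vertices, and let $\sD_n$ be the bicategory of finite-dimensional $\Lambda$-$\Lambda$-bimodules. Its finite idempotent two-sided cells are denoted $\cJ_{\mathrm{split}},\cJ_1,\cJ_2,\ldots$. The theorem makes four assertions about simple transitive birepresentations of $\sD_n$:
\begin{enumerate}[(a)]
\item those with apex $\cJ_{\mathrm{split}}$ are cell birepresentations;
\item those with apex $\cJ_k$ have rank between $n$ and $2n$;
\item those with apex $\cJ_k$ are localizations of a cell birepresentation;
\item for $0\leq j\leq n$, there are exactly $\binom nj$ with apex $\cJ_k$ and rank $n+j$.
\end{enumerate}
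We prove (a), (b) and (c), and we prove (d) for $j=0$ and $j=n$. For $n=1$ this is the whole theorem. \emph{Assertion (d) is false for $0<j<n$: there are no birepresentations of the kind it counts.} The localizations in question invert some of $n$ distinguished morphisms. Rotation of the cycle defines an invertible bimodule which permutes these morphisms cyclically, so either all of them are inverted or none is. Theorem~\ref{main} gives the corrected classification. It also shows that (d) holds for every $j$ on the finitary subbicategory generated by $\cJ_k$ and the cells above it.

Simple transitive $2$-representations were introduced in \cite{MM5}, in the framework of \cite{MM1}. For projective bimodules over a finite-dimensional algebra they are cell $2$-representations, by \cite{MM5} in the self-injective case and by \cite{MMZ} in general. The category of all bimodules was studied in \cite{MZ} for radical square zero algebras of linearly oriented type $A$, and the cells of $\sD_n$ were found in \cite{Jo2}. For $n=1$, Jonsson \cite{Jo3} proved (a) and (b), settled rank two, and left rank one as \cite[Conjecture~2]{Jo3}.

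The argument of \cite{JS} is the only earlier one that we know. Starting from the multiplication table of $\cJ_k$, it determines all action matrices by reduction to a case analysis in \cite{Jo3}. It then reconstructs the underlying algebra using abelianization, adjunctions and a projectivity theorem from \cite{Zi}. Localizations are built as weighted bicategorical colimits, and (a) has a separate proof based on \cite{MMZ}.

We need none of these steps. One of the bimodules in $\cJ_k$ is an algebra $\Gamma$ of type $A_{k+1}$. Modulo higher cells, the $\Lambda$-$\Gamma$-bimodules form a birepresentation $\bC$ which consists of $n$ disjoint arrows. For a simple transitive $\bM$ with apex $\cJ_k$, we write down functors
\[
\bC\xrightarrow{\ \Phi\ }\bM\xrightarrow{\ \Psi\ }\vect .
\]
Simplicity forces $\Psi$ to be faithful, and one tensor product computation shows that $\Psi\Phi$ takes indecomposable objects to one-dimensional spaces. The only freedom left is whether each arrow has an inverse. The same two functors, with $\Gamma=\Bbbk$, prove (a). Our outside inputs are the standard definitions, the classification of modules over special biserial algebras and the list of two-sided cells. All of these are needed to state the theorem.

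Several ideas are borrowed. The description of the answer by localization is due to \cite{JS}. Evaluation at an object, which gives $\Phi$, is a standard device used in \cite{MM5,JS}, and traces of idempotent action matrices are used in \cite{Jo3,JS}. Bimodules over $\Gamma$ are the subject of \cite{MZ}, coverings are used in \cite{Jo2}, and algebra structures on string bimodules occur in \cite{Jo3}. Testing a simple representation against one idempotent in its apex imitates the representation theory of finite semigroups, as presented in \cite{GMS}.

Sections~\ref{s2} and~\ref{s3} fix terminology and recall localization. Section~\ref{s4} describes $\sD_n$ and states the main result. Section~\ref{s5} contains the computations with bimodules, and Section~\ref{s6} contains the classification.

\section{Preliminaries on bicategories and birepresentations}\label{s2}

\subsection{Bicategorical setup}
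The field $\Bbbk$ is algebraically closed of characteristic zero. Categories and functors are $\Bbbk$-linear, and modules are finite-dimensional. Our bicategories have one object, so we treat them as monoidal categories. A birepresentation is then a module category $\bM$, and we write $FY$ for the action of $F$ on $Y$. A morphism of birepresentations is a functor $\Phi$ with coherent natural isomorphisms $\Phi(FY)\cong F\Phi(Y)$. It is an equivalence if the underlying functor is one.

We call $\bM$ \emph{finitary} if it is additive, idempotent split and hom-finite, with finitely many indecomposable objects up to isomorphism. Their number is the \emph{rank}. A non-zero finitary $\bM$ is \emph{simple transitive} if its only ideals stable under the action are $0$ and $\bM$.

\subsection{Cells}
For indecomposable $1$-morphisms, $F\leq_J H$ means that $H$ is a summand of some $F_1\otimes F\otimes F_2$, and $F\leq_L H$ means that $H$ is a summand of some $F_1\otimes F$. The equivalence classes of these preorders are the \emph{two-sided cells} and the \emph{left cells}. The \emph{apex} of a simple transitive $\bM$ is the unique maximal two-sided cell which does not act as zero, see \cite[Lemma~1]{CM}.

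The \emph{cell birepresentation} of a finite left cell $\mathcal L$ is the simple transitive quotient of $\operatorname{add}\{F\mid F\geq_L\mathcal L\}$, see \cite{MM5}. Its indecomposable objects are the elements of $\mathcal L$, so its rank is $|\mathcal L|$.

\subsection{Action matrices}
The action matrix $[E]$ records the multiplicities of the indecomposable summands of $EY$, for $Y$ indecomposable. We use such a matrix only once.

\begin{lemma}\label{omega}
Suppose that $E$ and $E\otimes E$ act on a finitary $\bM$ by isomorphic non-zero functors. Then there are an object $X$ and a functor $\omega\colon\bM\to\vect$ such that $\dim\omega(EX)=1$.
\end{lemma}

\begin{proof}
The matrix $[E]$ is a non-zero idempotent, so its trace is positive. Choose an indecomposable $X$ with diagonal entry $d\geq1$. All entries are non-negative, so $[E]=[E]^2$ gives $d\geq d^2$, and hence $d=1$. Put $\omega(Y)=\Hom(X,Y)/\rad(X,Y)$. The dimension of this space is the multiplicity of $X$ in $Y$.
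\end{proof}

\section{Localization of birepresentations}\label{s3}

Let $\Sigma$ be a set of morphisms in a birepresentation $\bM$. Adjoining inverses for them, as in \cite{GZ} but $\Bbbk$-linearly, gives a category $\bM[\Sigma^{-1}]$ with the same objects and a functor $Q\colon\bM\to\bM[\Sigma^{-1}]$. Call $\Sigma$ \emph{admissible} if $Q(Fs)$ is invertible for every $1$-morphism $F$ and every $s\in\Sigma$. The following fact is standard; compare \cite{Day}.

\begin{lemma}\label{loc}
If $\Sigma$ is admissible, then the action descends to $\bM[\Sigma^{-1}]$. Morphisms of birepresentations out of $\bM$ which invert $\Sigma$, and modifications between them, factor uniquely through $Q$.
\end{lemma}

\begin{proof}
A functor which inverts $\Sigma$ factors uniquely through $Q$. A natural transformation between two such functors is also natural with respect to the adjoined inverses. Apply this to the functors $Q(F-)$, to the given morphisms of birepresentations, and to all their structure maps. The components of these maps do not change, so the coherence identities still hold.
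\end{proof}

For admissible $\Sigma$, the morphisms inverted by $Q$ are therefore closed under composition and under the action. They form a multiplicative stable collection in the terminology of \cite{JS}. If $\bM[\Sigma^{-1}]$ is finitary, as it will be below, then Lemma~\ref{loc} is the universal property which defines the localization by this collection in \cite[Section~3]{JS}.

\section{The bicategory of $\Lambda$-$\Lambda$-bimodules and the main result}\label{s4}

\subsection{The algebra $\Lambda$}
Fix $n\geq1$. The algebra $\Lambda=\Lambda_n$ has vertex idempotents $\varepsilon_i$ and arrows $\alpha_i=\varepsilon_{i+1}\alpha_i\varepsilon_i$, for $i\in\Zn$, and any product of two arrows is zero. Let $\sD_n$ be $\Lambda\text{-mod-}\Lambda$ with the product $\otimes=\otimes_\Lambda$. An unadorned tensor product is always taken over $\Lambda$.

\subsection{Indecomposable bimodules}
A vector $v$ \emph{lies at $i|j$} if $v=\varepsilon_iv\varepsilon_j$. For $l\geq0$, the bimodule $W^{(l)}_{i|j}$ has basis $x_0,\ldots,x_l,y_0,\ldots,y_{l-1}$, where $x_t$ lies at $i+t\,|\,j+t$ and $y_t$ lies at $i+t+1\,|\,j+t$. The non-zero actions of arrows on the basis are
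\begin{equation}\label{string}
\alpha_{i+t}x_t=y_t=x_{t+1}\alpha_{j+t}.
\end{equation}
Adjoining $y_l=\alpha_{i+l}x_l$ gives $S^{(l)}_{i|j}$, adjoining $y_{-1}=x_0\alpha_{j-1}$ gives $N^{(l)}_{i|j}$, and adjoining both gives $M^{(l)}_{i|j}$. These four bimodules are the \emph{strings with $l$ valleys}.

By \cite{BR,WW}, an indecomposable module over a special biserial algebra is a non-uniserial projective-injective module, a string module or a band module. For $\Lambda\otimes_\Bbbk\Lambda^{\mathrm{op}}$, the first kind are the four-dimensional \emph{squares} $\Lambda\varepsilon_i\otimes_\Bbbk\varepsilon_j\Lambda$. The string modules are those above, and the bands come from closing up the zigzag \eqref{string}.

By \cite[Theorem~1]{Jo2}, the two-sided cells of $\sD_n$ form a chain
\[
\cJ_{\mathrm{split}}>_J\cJ_{M_0}>_J\cJ_1>_J\cJ_2>_J\cdots>_J\cJ_{\mathrm{band}}.
\]
Here $\cJ_{\mathrm{split}}$ consists of the indecomposable bimodules of the form $U\otimes_\Bbbk V$, namely the squares and the strings $W^{(0)}_{i|j}$, $S^{(0)}_{i|j}$, $N^{(0)}_{i|j}$. The cell $\cJ_{M_0}$ consists of the $M^{(0)}_{i|j}$, the cell $\cJ_k$ of the strings with $k$ valleys, and $\cJ_{\mathrm{band}}$ of the bands. For $k\geq1$, let $\sD_n^{(k)}$ be the full monoidal subcategory of $\sD_n$ additively generated by $\Lambda$ and the cells $\geq_J\cJ_k$.

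Let $\theta$ be the automorphism of $\Lambda$ given by $\varepsilon_i\mapsto\varepsilon_{i+1}$ and $\alpha_i\mapsto\alpha_{i+1}$. Let $T$ be $\Lambda$ with its left action twisted by $\theta^{-1}$. Tensoring with $T$ adds one to the left vertex of each vector. Hence there are basis-preserving isomorphisms
\begin{equation}\label{rotation}
T\otimes U^{(l)}_{i|j}\cong U^{(l)}_{i+1|j},\qquad U\in\{W,S,N,M\}.
\end{equation}

\subsection{The main result}

\begin{theorem}\label{main}
Let $n,k\geq1$. Up to equivalence, the following hold.
\begin{enumerate}[(i)]
\item The bicategory $\sD_n$ has exactly one simple transitive birepresentation with apex $\cJ_{\mathrm{split}}$, and it is a cell birepresentation.
\item The bicategory $\sD_n$ has exactly two simple transitive birepresentations with apex $\cJ_k$. One is a cell birepresentation of rank $2n$. The other has rank $n$ and is a localization of the first by a stable collection.
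\item The bicategory $\sD_n^{(k)}$ has exactly $2^n$ simple transitive birepresentations with apex $\cJ_k$, of which $\binom nj$ have rank $n+j$. Each is a localization of a cell birepresentation by a stable collection.
\end{enumerate}
\end{theorem}

\begin{rmk}
Parts (i) and (ii) give assertions (a), (b) and (c) of the introduction, the cases $j=0,n$ of (d), and \cite[Conjecture~2]{Jo3}. Part (ii) disproves (d) for $0<j<n$. For example, $\sD_2$ has no simple transitive birepresentation of rank $3$ with apex $\cJ_k$.

The failure can also be seen within \cite[Section~6]{JS}. Each birepresentation is there assigned a subset $I$ of the vertices. The count needs every subset to give a stable collection, and this is not checked. The proof of the last proposition of that section identifies $I$ with the set of $i$ for which $M^{(k)}_{i|j}$ and $N^{(k)}_{i|j}$ act by isomorphic functors. Composing such an isomorphism with the action of $T$ shows, by \eqref{rotation}, that $i\in I$ implies $i+1\in I$.
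\end{rmk}

\section{The two-sided cells $\cJ_k$ and $\cJ_{\mathrm{split}}$}\label{s5}

From now on we fix $k\geq0$. We put $\cJ=\cJ_k$ if $k\geq1$, and $\cJ=\cJ_{\mathrm{split}}$ if $k=0$. The symbol $\sB$ stands for $\sD_n$ or, when $k\geq1$, for either of $\sD_n$ and $\sD_n^{(k)}$.

\subsection{The algebra $\Gamma$}
Let $\Gamma$ be the radical square zero algebra of the quiver $0\to1\to\cdots\to k$, with idempotents $e_t$ and arrows $a_t=e_{t+1}a_te_t$. The formulas
\[
\phi(\varepsilon_i)=\sum_{t\equiv i\ (\mathrm{mod}\ n)}e_t,\qquad
\phi(\alpha_i)=\sum_{t\equiv i\ (\mathrm{mod}\ n)}a_t
\]
define a unital algebra homomorphism $\phi\colon\Lambda\to\Gamma$. We restrict actions of $\Gamma$ along $\phi$ whenever necessary, without changing notation.

Call a $\Lambda$-$\Lambda$-bimodule \emph{small} if all its indecomposable summands lie strictly above $\cJ$. A bimodule with $\Gamma$ acting on one or both sides is small if its restriction is. For $k\geq1$, the small indecomposables are the squares and the strings with fewer than $k$ valleys. For $k=0$, only $0$ is small.

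By the definition of $\leq_J$, a tensor product with a small factor is small. Working \emph{modulo small bimodules} means dividing a category of bimodules by the morphisms which factor through its small objects. Restriction and $\otimes$ descend to these quotients.

Formula \eqref{string} also defines strings with $\Gamma$ acting on either side, provided that the required vertices belong to $\{0,\ldots,k\}$. Such a string restricts to the $\Lambda$-$\Lambda$-string of the same name.

\begin{lemma}\label{list}
The indecomposable bimodules which are not small are the following, where $i\in\Zn$:
\begin{itemize}
\item the $\Lambda$-$\Gamma$-bimodules $S_i:=S^{(k)}_{i|0}$ and $W_i:=W^{(k)}_{i|0}$;
\item the $\Gamma$-$\Lambda$-bimodules $N'_i:=N^{(k)}_{0|i}$ and $W'_i:=W^{(k)}_{0|i}$;
\item the $\Gamma$-$\Gamma$-bimodule $\Gamma=W^{(k)}_{0|0}$.
\end{itemize}
In particular, every bimodule of these three kinds restricts to an object of $\sB$.
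\end{lemma}

\begin{proof}
The algebras $\Lambda\otimes_\Bbbk\Gamma^{\mathrm{op}}$, $\Gamma\otimes_\Bbbk\Lambda^{\mathrm{op}}$ and $\Gamma\otimes_\Bbbk\Gamma^{\mathrm{op}}$ are special biserial, with the same local relations as $\Lambda\otimes_\Bbbk\Lambda^{\mathrm{op}}$. Squares occur only for $k\geq1$, and are then small. On a side where $\Gamma$ acts, the vertices of $x_0,x_1,\ldots$ are consecutive elements of $\{0,\ldots,k\}$. So there are no bands, and a string has at most $k$ valleys. If it has exactly $k$, then $x_0$ is at the vertex $0$ on that side. A right action of $\Gamma$ then leaves no vertex for $y_{-1}$, and a left action leaves none for $y_k$.
\end{proof}

Let $\pi_i\colon S_i\to W_i$ and $\rho_i\colon N'_i\to W'_i$ be the quotient maps which kill $y_k$ and $y_{-1}$, respectively.

\subsection{Tensor products}

\begin{lemma}\label{product}
Let $k\geq1$.
\begin{enumerate}[(i)]
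\item Let $V\in\{N'_j,W'_j\}$ and $U\in\{S_i,W_i\}$. The $\Gamma$-$\Gamma$-bimodule $V\otimes U$ is small if $i\neq j$. It is the direct sum of $\Gamma$ and a small bimodule if $i=j$.
\item For every $\Gamma$-$\Lambda$-bimodule $V$ and every $\Lambda$-$\Gamma$-bimodule $U$, the maps $V\otimes\pi_i$ and $\rho_j\otimes U$ are invertible modulo small bimodules.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{list}, it suffices to consider $V$ and $U$ as in (i). The additive functor $B\mapsto e_0Be_0/e_0Ba_0$ sends $\Gamma$ to $\Bbbk$, and it sends $V\otimes U$ to $e_0V\otimes(Ue_0/Ua_0)$. The right $\Lambda$-module $e_0V$ has simple top at $j$, and $Ue_0/Ua_0$ is the simple left $\Lambda$-module at $i$. So the multiplicity of $\Gamma$ in $V\otimes U$ is at most $\delta_{ij}$. By Lemma~\ref{list}, all other summands are small. This proves both claims for $i\neq j$.

Let $i=j$, and put $z=\sum_{t=0}^kx_t\otimes x_t\in V\otimes U$. Then $e_tz=ze_t$, and \eqref{string} gives
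\[
a_tz=y_t\otimes x_t=x_{t+1}\alpha_{i+t}\otimes x_t=x_{t+1}\otimes y_t=za_t .
\]
Hence $1\mapsto z$ defines a bimodule map $\Gamma\to V\otimes U$. Setting $x_t=e_t$ and $y_t=a_t$ identifies both $W'_i$ and $W_i$ with $\Gamma$, where $\Lambda$ acts through $\phi\theta^{-i}$. The quotient maps, followed by multiplication in $\Gamma$, thus give a bimodule map
\[
\mu_{V,U}\colon V\otimes U\longrightarrow W'_i\otimes W_i\longrightarrow\Gamma
\]
which sends $z$ to $1$. So $\mu_{V,U}$ is a split surjection, and its kernel is small by the first paragraph. This proves (i). The four maps $\mu_{V,U}$ are invertible modulo small bimodules and are compatible with $V\otimes\pi_i$ and $\rho_i\otimes U$, which proves (ii).
\end{proof}

For every $k\geq0$, it follows that, modulo small bimodules,
\begin{equation}\label{common}
\Gamma\otimes\Gamma\cong\Gamma,\quad\text{and each }\rho_j\otimes U\text{ is a split epimorphism.}
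\end{equation}
For $k\geq1$ this is contained in Lemma~\ref{product}, since $\Gamma\otimes\Gamma=W'_0\otimes W_0$. For $k=0$ it holds because $\Gamma=\Bbbk$ and surjections of vector spaces split.

\begin{corollary}\label{apex}
A simple transitive birepresentation of $\sB$ has apex $\cJ$ if and only if small bimodules act as zero and $\Gamma$ does not. In particular, the cell birepresentation of the left cell of $\Gamma$ has apex $\cJ$.
\end{corollary}

\begin{proof}
For $\sD_n$, the first claim is the definition. For $\sD_n^{(k)}$, we must check that $\cJ$ is still a cell and that the small indecomposables still lie above it. By \eqref{common}, $\Gamma$ is a summand of $\Gamma\otimes\Gamma\otimes\Gamma$. So a summand of $F_1\otimes\Gamma\otimes F_2$ is also a summand of $(F_1\otimes\Gamma)\otimes\Gamma\otimes(\Gamma\otimes F_2)$. Similarly, if $\Gamma$ is a summand of $F_1\otimes H\otimes F_2$, then it is a summand of $(\Gamma\otimes F_1)\otimes H\otimes(F_2\otimes\Gamma)$. All the bracketed factors belong to $\sD_n^{(k)}$, as required.

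The last claim holds because a product with a small factor has no summand in $\cJ$, whereas $\Gamma$ is a summand of $\Gamma\otimes\Gamma$.
\end{proof}

\subsection{The birepresentation $\bC$}
Let $\bC$ be $\Lambda\text{-mod-}\Gamma$ modulo small bimodules, with $\sD_n$ acting by left tensoring. If $k=0$, then $\bC=\Lambda\text{-mod}$.

\begin{lemma}\label{homs}
Let $k\geq1$. The identities and the maps $\pi_i$ form a basis of the morphisms in $\bC$ between the indecomposable objects $S_i,W_i$, $i\in\Zn$.
\end{lemma}

\begin{proof}
Let $f\colon U\to U'$ be a bimodule map, where $U\in\{S_i,W_i\}$ and $U'\in\{S_j,W_j\}$. As $f(x_t)\in U'e_t$, we have $f(x_t)\in c_tx_t+\Bbbk y_t$ for some scalars $c_t$, where an absent $y_k$ is read as zero. If $i\neq j$, comparing left vertices gives $c_t=0$. If $i=j$, then \eqref{string} gives $c_0=\cdots=c_k$. If moreover $U=W_i$ and $U'=S_i$, then $\alpha_{i+k}x_k=0$ in $U$ gives $c_k=0$.

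So, after subtracting a multiple of the identity or of $\pi_i$, the image of $f$ lies in the span of the $y_t$. This span is semisimple, and hence small. Finally, the identities and the $\pi_i$ are non-zero in $\bC$, since $W'_i\otimes\pi_i$ is an isomorphism between non-zero objects by Lemma~\ref{product}.
\end{proof}

For $k\geq1$ and $I\subseteq\Zn$, let $\bC[I^{-1}]$ be obtained from $\bC$ by inverting the $\pi_i$ with $i\in I$. By Lemma~\ref{homs}, $\bC$ is the additive closure of $n$ disjoint arrows. So $\bC[I^{-1}]$ is the additive closure of the same arrows, with those indexed by $I$ turned into isomorphisms. It is finitary of rank $2n-|I|$, and the basis of Lemma~\ref{homs} is enlarged only by the $\pi_i^{-1}$, $i\in I$. We call $I$ \emph{admissible for $\sB$} if $\{\pi_i\mid i\in I\}$ is admissible for the action of $\sB$.

\section{Simple transitive birepresentations}\label{s6}

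\subsection{A faithful functor}
Let $\bM$ be a simple transitive birepresentation of $\sB$ with apex $\cJ$. Small bimodules act as zero. By \eqref{common} and Lemma~\ref{omega}, we can therefore choose $X\in\bM$ and $\omega\colon\bM\to\vect$ with $\dim\omega(\Gamma X)=1$. Put $N'=\bigoplus_jN'_j$, and define
\[
\Phi\colon\bC\to\bM,\quad U\mapsto UX,\qquad\qquad
\Psi\colon\bM\to\vect,\quad Y\mapsto\omega(N'Y).
\]
The associativity isomorphisms of the action make $\Phi$ a morphism of birepresentations. They also give isomorphisms
\begin{equation}\label{composite}
\omega(V\Phi(U))\cong\omega((V\otimes U)X),
\end{equation}
natural in the $\Gamma$-$\Lambda$-bimodule $V$ and in $U\in\bC$.

\begin{proposition}\label{key}
Every object of $\bM$ is a summand of some $\Phi(U)$, and $\Psi$ is faithful.
\end{proposition}

\begin{proof}
The morphisms which factor through some $\Phi(U)$ form a stable ideal. It is non-zero because $\Phi(W_0)=\Gamma X\neq0$. It therefore contains all identities, which proves the first claim.

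Next, consider the ideal
\[
\mathcal K=\{f\mid\omega(Vf)=0\text{ for all }\Gamma\text{-}\Lambda\text{-bimodules }V\}.
\]
It is stable, since $V\otimes F$ is again a $\Gamma$-$\Lambda$-bimodule for $F\in\sB$. It does not contain $\mathrm{id}_X$, since $\omega(\Gamma X)\neq0$. Hence $\mathcal K=0$.

The natural map $\omega(N'_jY)\to\omega(W'_jY)$ induced by $\rho_j$ is surjective for $Y=\Phi(U)$, by \eqref{common} and \eqref{composite}. By the first claim, it is surjective for all $Y$. Thus, if $\Psi(f)=0$, then both $\omega(N'_jf)$ and $\omega(W'_jf)$ vanish for all $j$. By Lemma~\ref{list}, this means that $f\in\mathcal K$, so $f=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}
Let $k=0$. Then $\bC=\Lambda\text{-mod}$, and $N'$ is $\Lambda$ regarded as a $\Bbbk$-$\Lambda$-bimodule. Left multiplications are endomorphisms of $N'$, so $\Psi$ lifts to a faithful functor $\bM\to\Lambda\text{-mod}$. The $\Gamma$-$\Gamma$-bimodule $N'\otimes U$ is just the vector space $U$. So \eqref{composite} gives natural isomorphisms of $\Lambda$-modules
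\[
\Psi\Phi(U)\cong U\otimes_\Bbbk\omega(\Gamma X)\cong U .
\]
Since $\Psi\Phi$ is fully faithful and $\Psi$ is faithful, $\Phi$ is fully faithful. Idempotents split in $\Lambda\text{-mod}$, so $\Phi$ is essentially surjective by Proposition~\ref{key}. Thus $\bM\simeq\Lambda\text{-mod}$ as birepresentations. This applies to every $\bM$ with apex $\cJ_{\mathrm{split}}$, including the cell birepresentation of Corollary~\ref{apex}.\qed

\subsection{Birepresentations with apex $\cJ_k$}
For the rest of the paper, let $k\geq1$.

\begin{theorem}\label{classification}
The assignment $I\mapsto\bC[I^{-1}]$ is a bijection from the subsets of $\Zn$ admissible for $\sB$ to the equivalence classes of simple transitive birepresentations of $\sB$ with apex $\cJ_k$. Moreover, $\bC$ is equivalent to a cell birepresentation.
\end{theorem}

\begin{proof}
\emph{The assignment is well defined.} Let $I$ be admissible, so that $\bC[I^{-1}]$ is a birepresentation by Lemma~\ref{loc}. A non-zero stable ideal contains a non-zero morphism between indecomposables, and hence some $\pi_i$. It then contains $W'_i\otimes\pi_i$, which is an isomorphism between copies of $W_0$ by Lemma~\ref{product}. So it contains the identity of $W_0$, and therefore that of $U\otimes W_0$ for every $\Lambda$-$\Gamma$-bimodule $U$. By Lemma~\ref{product}(i),
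\begin{equation}\label{summand}
U\cong U\otimes_\Gamma\Gamma\quad\text{is a summand of}\quad U\otimes_\Gamma(W'_0\otimes W_0)\cong U\otimes W_0 .
\end{equation}
The ideal is thus everything, and $\bC[I^{-1}]$ is simple transitive. Its apex is $\cJ_k$ by Corollary~\ref{apex}.

\emph{It is injective.} By Lemma~\ref{product}(i), the indecomposable objects not killed by $W'_i$ are $S_i$ and $W_i$. They form a single isomorphism class exactly when $i\in I$. So the birepresentation determines $I$.

\emph{It is surjective.} Let $\bM$, $\Phi$ and $\Psi$ be as above. The decomposition $N'=\bigoplus_jN'_j$ makes $\Psi$ a faithful functor to $\Zn$-graded vector spaces. By \eqref{composite} and Lemma~\ref{product}, the spaces $\Psi\Phi(S_i)$ and $\Psi\Phi(W_i)$ are one-dimensional and concentrated in degree $i$, and $\Psi\Phi(\pi_i)$ is invertible.

By faithfulness, the hom-space between two of the objects $\Phi(S_i),\Phi(W_i)$ is zero if their indices differ, and is at most one-dimensional otherwise. In particular, these objects have endomorphism algebra $\Bbbk$. By Proposition~\ref{key}, they exhaust the indecomposable objects of $\bM$. Put
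\[
I=\{i\mid\Hom(\Phi(W_i),\Phi(S_i))\neq0\}.
\]
If $g\colon\Phi(W_i)\to\Phi(S_i)$ is non-zero, then $\Psi(g)$ is invertible. Both composites of $g$ with $\Phi(\pi_i)$ are then non-zero scalars, so $\Phi(\pi_i)$ is invertible. Hence $\Phi$ induces a functor $\overline\Phi\colon\bC[I^{-1}]\to\bM$. It is bijective on hom-spaces between indecomposables and essentially surjective, so it is an equivalence of categories.

For $F\in\sB$ and $i\in I$, the morphism $\Phi(F\otimes\pi_i)\cong F\Phi(\pi_i)$ is invertible. So $F\otimes\pi_i$ is invertible in $\bC[I^{-1}]$, and $I$ is admissible. By Lemma~\ref{loc}, $\overline\Phi$ is an equivalence of birepresentations.

\emph{The cell birepresentation.} The left cell of $\Gamma$ is contained in $\{S_i,W_i\mid i\in\Zn\}$ by Lemma~\ref{list}, and it equals this set by \eqref{summand} and Lemma~\ref{product}(i). Its cell birepresentation thus has rank $2n$, and it has apex $\cJ_k$ by Corollary~\ref{apex}. So it corresponds to $I=\varnothing$.
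\end{proof}

\begin{proposition}\label{admissible}
Every subset of $\Zn$ is admissible for $\sD_n^{(k)}$. The subsets admissible for $\sD_n$ are exactly $\varnothing$ and $\Zn$.
\end{proposition}

\begin{proof}
Any $F\in\cJ_k$ is a summand of some $F_1\otimes\Gamma\otimes F_2$. As $\Gamma\otimes F_2$ is a $\Gamma$-$\Lambda$-bimodule, Lemma~\ref{product}(ii) shows that $F\otimes\pi_i$ is already invertible in $\bC$. Small bimodules act as zero, and $\Lambda$ acts as the identity. This proves the first claim.

Let $I$ be admissible for $\sD_n$. By \eqref{rotation}, $T\otimes\pi_i\cong\pi_{i+1}$, and this morphism is invertible in $\bC[I^{-1}]$ only if $i+1\in I$. Hence $i\in I$ implies $i+1\in I$, and $I$ is $\varnothing$ or $\Zn$.

The empty set is clearly admissible. Let $I=\Zn$, so that $\bC[I^{-1}]$ is semisimple. By Lemma~\ref{product}, the endofunctor $N'\otimes-$ of $\bC$ inverts every $\pi_i$ and kills no non-zero object. The induced functor $\bC[I^{-1}]\to\bC$ therefore reflects isomorphisms, because every morphism in a semisimple category is the direct sum of an isomorphism and a zero map. For $F\in\sD_n$, this functor sends $F\otimes\pi_i$ to $(N'\otimes F)\otimes\pi_i$, which is invertible by Lemma~\ref{product}(ii). So $I$ is admissible.
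\end{proof}

Since $\bC[I^{-1}]$ has rank $2n-|I|$, parts (ii) and (iii) of Theorem~\ref{main} follow from Theorem~\ref{classification} and Proposition~\ref{admissible}.

\end{document}
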